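\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\DD}{\mathrm{D}}

\title{Asymptotic multiplicity of direct sums of an operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be an operator of finite multiplicity on a complex Banach space, and let $\mu_n$ be the multiplicity of the direct sum of $n$ copies of $T$. Grivaux and Roginskaya showed that $\lim\mu_n/n$ cannot lie strictly between $0$ and $1$. We prove that this limit is always an integer $r$, and that $\mu_n=rn+O(n^{1-\delta})$ for some $\delta>0$. The error need not be bounded: there is a trace class perturbation of a self-adjoint operator for which $\mu_n-n$ has order $\sqrt n$. For operators of multiplicity two, $\sqrt n$ is the largest possible order. The proofs use elimination theory, matrix pencils, and an argument of Grauert--M\"ulich type.
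\end{abstract}

\maketitle

\section{Introduction}

Let $X\neq\{0\}$ be a complex Banach space and let $T\in B(X)$. The \emph{multiplicity} $\mu(T)$ is the least cardinality of a set $\mathcal G\subset X$ for which the iterates $\{T^kg: g\in\mathcal G,\ k\ge0\}$ span a dense subspace. We assume that it is finite. Let $T^{(n)}$ be the direct sum of $n$ copies of $T$, and put $\mu_n=\mu(T^{(n)})$. This sequence is nondecreasing and subadditive, so it has a \emph{slope}
\[
\bar\mu(T)=\lim_{n\to\infty}\frac{\mu_n}{n}=\inf_{n\ge1}\frac{\mu_n}{n}.
\]
Its growth is described by the answers to two questions.
\begin{enumerate}
\item[(I)] Which numbers occur as $\bar\mu(T)$?
\item[(II)] How large can the deviation $\mu_n-\bar\mu(T)\,n$ be?
\end{enumerate}

We answer (I) completely: the slopes are exactly the nonnegative integers. Concerning (II), we show that the deviation is always $O(n^{1-\delta})$ for some $\delta=\delta(T)>0$, and that it can be unbounded. For operators of multiplicity two we find its largest possible order, which is $\sqrt n$.

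For a normal operator $\mu_n=n\mu_1$, by spectral multiplicity theory and Bram's theorem on cyclic vectors \cite{Bram}. For general operators multiplicity is not additive, and computing it for direct sums is a classical problem \cite{Nik}. The problem of describing the sequences $(\mu_n)$ goes back to Herrero and Wogen \cite{HW}. The work closest to ours is that of Grivaux and Roginskaya \cite{GR}. Answering a question of Atzmon, they proved that $(\mu_n)$ is either eventually constant or grows at least as fast as $n$. They also realized every constant sequence, and determined the convex sequences that occur. A convex subadditive sequence of integers is eventually affine, so in the convex case the slope is an integer and the deviation is bounded. Without convexity, the only restriction on the slope that we know of in the literature is $\bar\mu(T)\notin(0,1)$, which follows from \cite{GR}. In contrast, Herrero \cite{Her} showed that the multiplicities of the powers $T^n$ satisfy no restrictions beyond the obvious ones.

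The questions have a direct meaning in control theory, where $\mu(T)$ is the least number of scalar inputs that make a system with state operator $T$ approximately controllable \cite{NV}. The slope is then the number of inputs needed per unit when many identical units are steered together. Our first result says that this number is never fractional.

\subsection{Contribution and organization}
Section \ref{sec:prelim} restates bounds on $\mu_n$ as density properties of matrices over $X$, and recalls some facts about pencils. In Section \ref{sec:slope} we prove that the slope is an integer, with a power saving in the error (Theorem \ref{thm:slope}). In Section \ref{sec:two} we improve the error to $O(\sqrt n)$ when $\mu(T)\le2$ (Theorem \ref{thm:two}). Section \ref{sec:example} gives a Hilbert space operator that attains this order (Theorem \ref{thm:example}). Its multiplicity sequence is not within bounded distance of any convex sequence.

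Three ideas are borrowed. The rearrangement of indices in Section \ref{sec:two} is a variant of the chip-firing game of \cite{chip}. Proposition \ref{prop:GM} adapts the proof of the Grauert--M\"ulich theorem \cite{GM,OSS} to a special family of lines. Building a norm in stages, so that prescribed approximate relations hold, goes back to Enflo \cite{Enflo} and Read \cite{Read}.

\section{Notations and preliminaries}\label{sec:prelim}

Put $\PP=\C[t]$, and regard $X$ as a $\PP$-module by $px=p(T)x$. Note that $X$ is separable. We write $X^{n\times m}$ for the space of $n\times m$ matrices with entries in $X$. Multiplication on either side by a fixed matrix over $\PP$ is continuous. Matrices $x$ and $PxQ$ are \emph{equivalent} if $P$ and $Q$ are invertible over $\PP$. We call $x\in X^{n\times m}$ \emph{generating} if $x\PP^m$ is dense in $X^n$. Thus $\mu_n$ is the least number of columns of a generating matrix with $n$ rows.

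Suppose that $B\in\PP^{n\times m}$ has the same rank at every $t\in\C$. The Smith normal form then has three consequences. The kernel of $B$ has a basis whose values form a basis of $\ker B(t)$ for every $t$. If the rank is $n$, then $B:\PP^m\to\PP^n$ is onto. If the rank is $m$, then the columns of $B$ are part of a basis of $\PP^n$.

\begin{lemma}\label{lem:avoid}
Let $Z\subset\C^q$ be an algebraic set of codimension at least two, and let $f\in\PP^q$. For all $c\in\C^q$ outside a proper algebraic subset, $f(t)+c\notin Z$ for every $t\in\C$.
\end{lemma}

\begin{proof}
The image of $Z\times\C$ under $(z,t)\mapsto z-f(t)$ has dimension less than $q$.
\end{proof}

\begin{definition}
A matrix $x\in X^{n\times(m+1)}$ is \emph{dependent} if $xa=0$ for some $a\in\PP^{m+1}$ whose last coordinate is $1$. We say that $\DD(n,m)$ holds if the dependent matrices are dense in $X^{n\times(m+1)}$.
\end{definition}

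\begin{lemma}\label{lem:D}
\begin{enumerate}[(a)]
\item If $\DD(n,m)$ holds, then $\mu_n\le m$.
\item If $m>\mu_n$, then $\DD(n,m)$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a nonempty open set $O\subset X^n$, the set of $x\in X^{n\times m}$ such that $x\PP^m$ meets $O$ is open. It is dense by $\DD(n,m)$. Let $O$ run through a countable base and apply Baire's theorem.

(b) Let $x$ be generating, with $\mu_n$ columns. The matrices $xB$ with $B\in\PP^{\mu_n\times m}$ are dense in $X^{n\times m}$. Complex $\mu_n\times m$ matrices of rank less than $\mu_n$ form a set of codimension $m-\mu_n+1\ge2$. By Lemma \ref{lem:avoid}, a small constant perturbation makes $B$ onto, and then $xB$ is generating. So generating matrices are dense in $X^{n\times m}$, which implies $\DD(n,m)$.
\end{proof}

A \emph{pencil} is a matrix $y=y_0+\lambda y_1$, where $\lambda$ is a variable. A \emph{solution} of $y$ is a vector polynomial $b(\lambda)$ with $yb=0$. Let $L_d$ be the $d\times(d+1)$ pencil with $\lambda$ on the diagonal and $-1$ just above it. Its solutions are the multiples of $(1,\lambda,\dots,\lambda^d)^{\top}$.

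By Kronecker's theorem \cite[Ch.~XII]{Gan}, constant changes of bases turn any complex pencil into a direct sum of blocks $L_{d_1},\dots,L_{d_\kappa}$, transposed blocks $L_{d'_j}^{\top}$, and a square \emph{regular part} with nonzero determinant. We call $d_1\le\dots\le d_\kappa$ the \emph{indices} of the pencil. Only the blocks $L_{d_i}$ have nonzero solutions. Hence there are solutions $b_1,\dots,b_\kappa$, of degrees $d_1,\dots,d_\kappa$, such that:
\begin{itemize}
\item their values at each $\lambda\in\C$ are linearly independent, and so are their leading coefficients;
\item the solutions of degree at most $j$ are the sums $\sum c_i(\lambda)b_i$ with $\deg c_i\le j-d_i$.
\end{itemize}
The dimension of the space of solutions of degree at most $j$ is therefore
\begin{equation}\label{eq:ell}
\ell_j=\sum_i\max(j+1-d_i,0).
\end{equation}
Also, any $s$ solutions that are independent over $\C(\lambda)$ have total degree at least $d_1+\dots+d_s$.

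We use two further results.

\begin{proposition}[\cite{For}]\label{prop:forney}
Every subspace of $\C(\lambda)^M$ has a polynomial basis whose degrees add up to the degree of its Pl\"ucker vector, the latter being written with coprime polynomial coordinates.
\end{proposition}

\begin{proposition}[\cite{DE}]\label{prop:DE}
Consider the complex pencils of a given size that have indices $d_1,\dots,d_\kappa$, transposed blocks $L^\top_{d'_1},\dots,L^\top_{d'_{\kappa'}}$, and a regular part of size $p$. They form a set of codimension at least
\[
\sum_{d_i>d_j}(d_i-d_j-1)+p(\kappa+\kappa')+\sum_{i,j}(d_i+d'_j+2).
\]
\end{proposition}

Since $\kappa-\kappa'$ is the number of columns minus the number of rows, this has the following consequences.
\begin{enumerate}
\item[(K1)] For $h\ge1$, a generic $N\times(N+h)$ pencil is a sum of $h$ blocks $L_d$ and $L_{d+1}$, where $d=\lfloor N/h\rfloor$.
\item[(K2)] For $k\ge2$ and $d\ge1$, every $kd\times k(d+1)$ pencil outside an algebraic set of codimension at least two has the Kronecker form $L_d^{\oplus k}$ or $L_{d-1}\oplus L_d^{\oplus(k-2)}\oplus L_{d+1}$.
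\end{enumerate}

\section{Integrality of the slope}\label{sec:slope}

This section answers Question (I).

\begin{theorem}\label{thm:slope}
Let $T$ be an operator of finite multiplicity on a complex Banach space. Then $r=\bar\mu(T)$ is an integer. Moreover, there are $C,\delta>0$ such that
\[
rN\le\mu_N\le rN+CN^{1-\delta}\qquad(N\ge1).
\]
\end{theorem}

Every nonnegative integer occurs. The identity on $\C^r$ has slope $r$, and the operators in \cite{GR} with constant multiplicity sequence have slope $0$. The theorem also shows that a single inequality controls the whole sequence.

\begin{corollary}
Let $r\ge0$ be an integer. If $\mu_n<(r+1)n$ for one value of $n$, then $\mu_N\le rN+o(N)$.
\end{corollary}

\begin{example}
If $\mu(T\oplus T)\le3$, subadditivity gives only $\mu_N\le 3N/2+O(1)$. In fact $\mu_N\le N+o(N)$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:slope}]
Put $r=\lfloor\bar\mu(T)\rfloor$ and $d=\mu_1$. We have $\mu_N\ge rN$, so it suffices to prove the upper bound. If $r=d$, it follows from subadditivity. Assume that $r<d$. Let $V\subset X$ be the $d$-dimensional span of a generating set. The natural map $\PP\otimes V\to X$ has dense range.

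\smallskip
\emph{Step 1: a fixed matrix $z$.} Since $(r+1)n-\mu_n\to\infty$, we can fix $n$ such that $m=\mu_n+1$ satisfies
\[
(r+1)(n-d+r+1)\ge m+1.
\]
By Lemma \ref{lem:D}, $\DD(n,m)$ holds. The left side above is the codimension of the cone of $n\times d$ matrices of rank at most $d-r-1$. Hence some $(m+1)$-dimensional subspace of $V^n\cong\C^{n\times d}$ meets this cone only at $0$. Use a basis of that subspace as the columns of $z\in V^{n\times(m+1)}$. For every nonzero $a=(a_0,\dots,a_m)\in\C^{m+1}$, the entries of $za$ then span a subspace $V_a\subset V$ of codimension at most $r$.

\smallskip
\emph{Step 2: a solvable linear system.} Let $S_j$ be the space of forms of degree $j$ in $a_0,\dots,a_m$. Fix $k\ge1$ and put $j=(m+1)dk$. For a matrix $y\in V^{N\times M}$ of any size, define
\[
\Psi_y:S_j^M\oplus S_{j-1}^{N\times n}\longrightarrow S_j\otimes V^N,\qquad
\Psi_y(b,\Gamma)=y\,b(a)-\Gamma(a)\,za.
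\]
We claim that $\Psi_y$ is onto for some $y\in V^{k\times(rk+m)}$.

For fixed $a\ne0$, the space $V^k/V_a^k$ has dimension at most $rk$. The matrices $y$ whose columns fail to span it form a set of codimension at least $m+1$. Since $a$ ranges over a projective space of dimension $m$, some $y$ avoids all these sets. For this $y$, the map
\[
\Theta(a):\C^{rk+m}\oplus\C^{k\times n}\to V^k,\qquad (b,\Gamma)\mapsto yb-\Gamma za,
\]
is onto for every $a\neq0$.

The maximal minors of $\Theta$ are forms of degree at most $dk$ with no common nonzero root. The ideal $I$ that they generate therefore contains $m+1$ forms of degree $dk$ with no common nonzero root. These form a regular sequence, so $I$ contains every form of degree greater than $(m+1)(dk-1)$; this is Macaulay's bound. In particular $S_j\subset I$. By Cramer's rule, $I$ annihilates the cokernel of $\Theta$ over $\C[a_0,\dots,a_m]$. Taking homogeneous parts of degree $j$ proves the claim.

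\smallskip
\emph{Step 3: the failure set has codimension two.} Let $l\ge1$, $N=kl$ and $M=l(rk+m)+1$. Let $Z\subset V^{N\times M}$ be the algebraic set on which $\Psi_y$ is not onto. Taking a block diagonal matrix with $l$ copies of the matrix from Step 2, we see that $\Psi_y$ is onto for some, and hence for generic, $y\in V^{N\times(M-1)}$.

Suppose that $Z$ contains the zero set of a nonconstant polynomial $f$. Give generic values to all columns but one. Then $y\notin Z$ for every value of the remaining column. So $f$ has no zero as a polynomial in that column, and is constant in it. This applies to each column, so $f$ is constant, a contradiction. Hence $Z$ has codimension at least two.

\smallskip
\emph{Step 4: perturbation.} Let $q=\dim S_j$. We prove $\DD(N,M+q-1)$. Write a matrix in $X^{N\times(M+q)}$ as $(y,v)$, where $y$ has $M$ columns. Index the columns $v_\nu$ of $v$ by the monomials $a^\nu$ of degree $j$, with $a_m^j$ last.

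After a small perturbation, the entries come from $\PP\otimes V$, so that $y$ and $v$ are polynomial functions of $t$. By Lemma \ref{lem:avoid} we may also assume that $y(t)\notin Z$ for all $t$. Then $\Psi_{y(t)}$ is a polynomial matrix which is onto for every $t$, so it is onto over $\PP$. Hence there are $b$ and $\Gamma$, whose entries are forms of degrees $j$ and $j-1$ with coefficients in $\PP$, such that
\begin{equation}\label{eq:identity}
y\,b(a)+\sum_\nu v_\nu a^\nu=\Gamma(a)\,za .
\end{equation}
This identity remains true in $X^N$ when we substitute any $a\in\PP^{m+1}$.

For $u\in X^{n\times(m+1)}$, expand $\Gamma(a)\,ua=\sum_\nu w_\nu(u)a^\nu$. The maps $w_\nu:X^{n\times(m+1)}\to X^N$ are bounded and linear, and they do not depend on $a$. By $\DD(n,m)$, there are an arbitrarily small $u$ and an $a\in\PP^{m+1}$ with $a_m=1$ such that $(z+u)a=0$. Then \eqref{eq:identity} gives
\[
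y\,b(a)+\sum_\nu\bigl(v_\nu+w_\nu(u)\bigr)a^\nu=\Gamma(a)(z+u)a=0 .
\]
Since $a_m^j=1$, the matrix $(y,v+w(u))$ is dependent. It is arbitrarily close to $(y,v)$, as required.

\smallskip
Lemma \ref{lem:D} now gives $\mu_{kl}\le rkl+ml+q$, where $q=\binom{j+m}{m}=O(k^m)$. For arbitrary $N$, take $k=\lceil N^{1/(m+1)}\rceil$ and $l=\lceil N/k\rceil$. Then $\mu_N\le\mu_{kl}\le rN+O(N^{m/(m+1)})$.
\end{proof}

\section{Operators of multiplicity two}\label{sec:two}

With two generators, matrices over $X$ can be approximated by pencils, and the error term improves.

\begin{theorem}\label{thm:two}
Let $\mu(T)\le2$. Then either $\mu_N=2N$ for all $N$, or $\mu_N\le N+O(\sqrt N)$. More precisely, if $\DD(n,2n-1)$ holds for some $n\ge2$, then
\[
\mu_N\le N+\sqrt{(4n-2)N}+1\qquad(N\ge1).
\]
\end{theorem}

The second statement implies the first. Indeed, if $\mu_{n_0}<2n_0$ and $n=2n_0$, then $\mu_n\le2n-2$, and Lemma \ref{lem:D} gives $\DD(n,2n-1)$.

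\subsection{Proof of Theorem \ref{thm:two}}
Let $e_0,e_1$ generate $X$. To a pencil $y=y_0+\lambda y_1$ with $y_0,y_1\in\PP^{N\times M}$ we attach the matrix $[y]=y_0e_0+y_1e_1\in X^{N\times M}$. These matrices are dense, and $[PyQ]=P[y]Q$. We write $y(t)$ for the complex pencil obtained by evaluating at $t$.

Let $d_1,\dots,d_h\ge0$ be integers with sum $N$. A matrix in $X^{N\times(N+h)}$ has \emph{type} $(d_1,\dots,d_h)$ if it is equivalent to a block upper triangular matrix with diagonal blocks of sizes $d_i\times(d_i+1)$, in this order. The tuple is \emph{admissible} if the matrices of this type are dense.

A diagonal block can be perturbed without destroying a triangular form. Therefore, if we replace some consecutive entries of an admissible tuple by an admissible tuple of the same length and sum, the result is admissible.

\begin{lemma}\label{lem:split}
Let $y$ be an $N\times M$ pencil over $\PP$, and let $d\le N$. Suppose that $y$ has a solution $\sum_{i=0}^d b_i\lambda^i$ with $b_0,\dots,b_d\in\PP^M$ independent over $\C(t)$. Then $[y]$ is equivalent to a block upper triangular matrix whose first diagonal block has size $d\times(d+1)$.
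\end{lemma}

\begin{proof}
We have $y_0b_0=0$, $y_0b_{i+1}=-y_1b_i$ and $y_1b_d=0$. So $y_0$ and $y_1$ map the $\C(t)$-span $S$ of the $b_i$ into a common $d$-dimensional subspace $S'\subset\C(t)^N$. The submodules $S\cap\PP^M$ and $S'\cap\PP^N$ are direct summands, since the quotients are torsion free. Choose bases adapted to them.
\end{proof}

\begin{lemma}\label{lem:balanced}
Every nondecreasing tuple whose entries differ by at most one is admissible.
\end{lemma}

\begin{proof}
Let the tuple have length $h\ge2$ and sum $N$, the case $h=1$ being trivial. Its first entry is $d=\lfloor N/h\rfloor$. Let $y$ be an $N\times(N+h)$ pencil over $\PP$. After a small constant perturbation, $y(0)$ has the form in (K1).

Since $(N+h)(d+1)>N(d+2)$, the pencil $y$ has a nonzero solution of degree at most $d$ over $\PP$. Dividing by a power of $t$, we may assume that it is nonzero at $t=0$. By the form of $y(0)$, its $d+1$ coefficients are independent at $t=0$. Apply Lemma \ref{lem:split}, and use induction on $h$ for the remaining diagonal block.
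\end{proof}

The hypothesis of the theorem allows us to move equal entries apart.

\begin{lemma}\label{lem:move}
Suppose that $\DD(n,2n-1)$ holds, where $n\ge2$. For $d\ge1$ and $k\ge2n$, the $k$-tuple $(d-1,d,\dots,d,d+1)$ is admissible.
\end{lemma}

\begin{proof}
Put $N=kd$ and $M=k(d+1)$, and let $y$ be an $N\times M$ pencil over $\PP$. By Lemma \ref{lem:avoid}, (K1) and (K2), after a small constant perturbation we may assume the following. For all but finitely many $t$, the pencil $y(t)$ has the form $L_d^{\oplus k}$. For the remaining $t$, it has the form $L_{d-1}\oplus L_d^{\oplus(k-2)}\oplus L_{d+1}$.

In both cases $\ell_d=k$. Hence there are $k$ solutions of $y$ over $\PP$, of degree at most $d$, which give a basis of such solutions at every $t$. Let $b_1,\dots,b_n$ be generic constant linear combinations of them. Their $n(d+1)$ coefficients are independent at every $t$. Indeed, for the form $L_d^{\oplus k}$ this is true for any independent combinations. At each of the finitely many other points it is true for generic combinations, because $k-2\ge n$. So these coefficients are part of a basis of $\PP^M$.

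Since $M\ge2nd$, this basis has at least $n(d-1)$ other elements. Define polynomials $g_1,\dots,g_n$ of degree $d-1$ in $\lambda$ as follows. The top coefficient of $g_l$ is that of $b_l$. The lower coefficients of all the $g_l$ are distinct elements of the basis, chosen among those other elements. Put $f_l=b_l-\lambda g_l$, which has degree at most $d-1$, and let
\[
B=(f_1,g_1,\dots,f_n,g_n)=\sum_{i=0}^{d-1}B_i\lambda^i .
\]
The $2nd$ columns of $B_0,\dots,B_{d-1}$ arise from the chosen basis elements by elementary operations. They are thus part of a basis, and there are $R_i\in\PP^{2n\times M}$ with $R_iB_j=\delta_{ij}I$.

From $yf_l=-\lambda\,yg_l$ we see that $yg_l$ has degree at most $d-1$. Put $\beta=(yg_1,\dots,yg_n)=\sum_{i<d}\beta_i\lambda^i$. Let $z$ be the $n\times2n$ pencil which is the direct sum of $n$ copies of the row $(-\lambda,1)$. Then $yB=\beta z$. For an $n\times2n$ pencil $u$, put $\alpha(u)=\sum_i\beta_iuR_i$. We have $\alpha(u)B=\beta u$, and so
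\begin{equation}\label{eq:move}
(y+\alpha(u))B=\beta(z+u).
\end{equation}

By $\DD(n,2n-1)$, there is a matrix arbitrarily close to $[z]$ which annihilates some $a\in\PP^{2n}$ with last coordinate $1$. Approximate its first $2n-1$ columns by pencils, and define the last column by the relation given by $a$. This produces a pencil $z+u$ with $(z+u)a=0$ and with $[u]$ arbitrarily small. Then $[\alpha(u)]=\sum_i\beta_i[u]R_i$ is small as well.

By \eqref{eq:move}, $Ba$ is a solution of $y+\alpha(u)$ of degree $d-1$. Its coefficients $B_ia$ are independent. Lemma \ref{lem:split} splits off a first block of size $(d-1)\times d$. Applying Lemma \ref{lem:balanced} to the remaining block gives the entries $d,\dots,d,d+1$.
\end{proof}

We can now finish the proof. Put $h=\lfloor\sqrt{(4n-2)N}\rfloor+2$ and $M=N+h$. Start with the admissible $h$-tuple of sum $N$ given by Lemma \ref{lem:balanced}. Whenever a positive value occurs at least $2n$ times, apply Lemma \ref{lem:move} to the entire run of that value. The tuple stays admissible and nondecreasing, and $\sum d_i^2$ increases by $2$. Since this sum is at most $N^2$, the process stops.

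At the end, each positive value occurs at most $2n-1$ times. If $d_2>0$, then $d_{i+1}\ge i/(2n-1)$ for $1\le i<h$. This gives $N\ge h(h-1)/(4n-2)$, contrary to the choice of $h$. Hence $d_1=d_2=0$. So for a dense set of $x\in X^{N\times M}$, there is $K\in\PP^{M\times2}$, of rank two at every $t$, with $xK=0$.

It remains to make such an $x$ dependent. Let $K_0$ be the last row of $K$, and let $K'$ consist of the other rows. For fixed $t$, consider the row vectors $c\in\C^{M-1}$ with $K_0(t)+cK'(t)=0$. They form an affine space of codimension two if $K'(t)$ has rank two, and the empty set otherwise. Hence, for some arbitrarily small $c$, the two entries of $K_0+cK'$ have no common root.

Let $G$ be the constant matrix that adds $cK'$ to the last row of $K$. Then $xG^{-1}$ is close to $x$ and annihilates $GK$. By B\'ezout's identity, a combination of the two columns of $GK$ has last coordinate $1$. This proves $\DD(N,M-1)$, so $\mu_N\le N+h-1$. \qed

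\section{An operator with square-root deviation}\label{sec:example}

We now show that the order in Theorem \ref{thm:two} is attained, by an operator that is close to self-adjoint.

\begin{theorem}\label{thm:example}
There is an operator $T$ on a separable Hilbert space such that $T-T^*$ is of trace class, $\mu_1=2$, $\mu_2=3$, and
\[
N+\sqrt N-\tfrac12<\mu_N\le N+\sqrt{6N}+1\qquad(N\ge1).
\]
\end{theorem}

By subadditivity, the sequence of this operator begins with $2,3,5,6$.

\begin{corollary}
For every integer $r\ge1$ there is a Hilbert space operator for which $\mu_N-rN$ has order $\sqrt N$. Its multiplicity sequence is not within bounded distance of any convex sequence.
\end{corollary}

\begin{proof}
Take $T^{(r)}$. A convex sequence of slope $r$ has increments at most $r$, so it is at most $rN+O(1)$.
\end{proof}

The construction forces $\DD(1,2)$ and $\DD(2,3)$ by adding one relation at a time. We first find a closed algebraic condition that these relations cannot create.

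\subsection{Exceptional matrices}

\begin{definition}
A complex pencil is \emph{exceptional} if its indices satisfy $d_1+\dots+d_s\le s(s-1)$ for some $1\le s\le\kappa$. Let $V$ be a finite-dimensional vector space and let $y\in V^{N\times M}$. For $p\in V^*$, let $y(p)$ be the complex matrix obtained by applying $p$ to each entry. We call $y$ \emph{exceptional} if the pencil $y(p)+\lambda y(q)$ is exceptional for all $p,q\in V^*$.
\end{definition}

Let $h_N$ be the integer nearest to $\sqrt N$, so that $h_N(h_N-1)<N$ and $h_N>\sqrt N-\frac12$. Put $M_N=N+h_N$.

\begin{lemma}\label{lem:exc}
\begin{enumerate}[(a)]
\item The exceptional pencils of a given size form an algebraic set, and so do the exceptional matrices in $V^{N\times M}$.
\item Linear maps $V\to V'$ send exceptional matrices to exceptional matrices.
\item If $yb=0$ for a nonzero $b\in\C^M$, then $y$ is exceptional.
\item If $\dim V\ge2$, then some matrix in $V^{N\times M_N}$ is not exceptional.
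\end{enumerate}
\end{lemma}

\begin{proof}
(a) We show that a pencil is exceptional exactly when $\ell_{2s-2}\ge s^2$ for some $1\le s\le M$. These are rank conditions, so the claim follows. If $d_1+\dots+d_s\le s(s-1)$, then \eqref{eq:ell} gives $\ell_{2s-2}\ge s(2s-1)-s(s-1)=s^2$. Conversely, let $\ell_{2s-2}\ge s^2$, and let $k\ge1$ be the number of nonzero terms in \eqref{eq:ell}. Then $d_1+\dots+d_k\le k(2s-1)-s^2\le k(k-1)$.

Part (b) is immediate. In (c), each of the pencils has $d_1=0$.

(d) Let $h=h_N$. Take the direct sum of $h-1$ copies of $L_{h-1}$ and one block $L_d$, where $d=N-(h-1)^2\ge h$. The partial sums of its indices are $s(h-1)>s(s-1)$ for $s<h$, and $N>h(h-1)$ for $s=h$. If this pencil is $y_0+\lambda y_1$ and $v_0,v_1\in V$ are independent, then $y_0v_0+y_1v_1$ is not exceptional.
\end{proof}

\begin{proposition}\label{prop:GM}
Let $z\in V^{2\times4}$ have linearly independent entries, and let $y\in V^{N\times M}$. Suppose that $y(p)+\lambda y(q)$ is exceptional whenever $z(p)$ and $z(q)$ have a common nonzero null vector. Then $y$ is exceptional.
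\end{proposition}

\begin{proof}
Put $W=V^*$ and $w=\dim W$. The map $p\mapsto z(p)$ sends $W$ onto $\C^{2\times4}$. The pairs in the hypothesis form the irreducible hypersurface
\[
\Sigma=\Bigl\{(p,q)\in W^2:\det\begin{pmatrix}z(p)\\ z(q)\end{pmatrix}=0\Bigr\}.
\]
Let $\Sigma^\circ$ be the dense Zariski open subset on which the following conditions hold.
\begin{itemize}
\item The numbers $\ell_j$ of the pencil $y(p+\lambda q)$ take their least values on $\Sigma$, so the indices $d_1,\dots,d_\kappa$ are constant.
\item The $4\times4$ matrix above has rank three.
\item Its left null vector $(c,c')\in\C^2\times\C^2$ has $c$ and $c'$ independent.
\end{itemize}
The set $\Sigma^\circ$ is smooth. It is invariant under scaling and under $(p,q)\mapsto(p+\lambda q,q)$. At each of its points $z(p)$ has rank two.

\smallskip
\emph{Step 1: a gap in the indices.} Let $s$ be the largest element of $\{1,\dots,\kappa\}$ that minimizes $\sum_{i\le s}(d_i-2i+2)$. By hypothesis the minimum is at most $0$. It follows that
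\[
\Delta:=d_1+\dots+d_s\le s(s-1),\qquad d_s\le2s-2,\qquad d_{s+1}\ge2s+1\ \text{ if } s<\kappa .
\]
The solutions of degree at most $d_s$ form a vector bundle over $\Sigma^\circ$. Their values at $\lambda$ fill the $s$-dimensional space $F(p,q,\lambda)$ spanned by $b_1(\lambda),\dots,b_s(\lambda)$. Because of the gap, the value at $\lambda$ of every solution of degree at most $d_s+2$ also lies in this space. Note that $F(p,q,\lambda)=F(p+\lambda q,q,0)$.

\smallskip
\emph{Step 2: $F(p,q,0)$ does not depend on $q$.} Fix $(p,q)\in\Sigma^\circ$, and let $a$ be a nonzero common null vector of $z(p)$ and $z(q)$. The functionals $\phi(v)=c\,z(v)a$ and $\phi'(v)=c'z(v)a$ on $W$ are independent. The tangent space of $\Sigma$ at $(p,q)$ consists of the pairs $(v_0,v_1)$ with $\phi(v_0)+\phi'(v_1)=0$.

Let $(0,v)$ be a tangent vector. Choose $v'$ with $\phi(v')=0$ and $\phi'(v')=\phi(v)$. Then
\[
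\tau_0=(0,v),\qquad \tau_1=(-v,v'),\qquad \tau_2=(-v',0)
\]
are tangent vectors. The derivatives of $p+\lambda q$ along them are $\lambda v$, $-v+\lambda v'$ and $-v'$. The sum of these three vectors with the weights $1,\lambda,\lambda^2$ is zero.

Let $b$ be a local holomorphic section of the bundle from Step 1. Differentiate $y(p+\lambda q)b=0$ along $\tau_0,\tau_1,\tau_2$, and add the results with the same weights. We obtain
\[
y(p+\lambda q)\bigl(\partial_{\tau_0}b+\lambda\,\partial_{\tau_1}b+\lambda^2\partial_{\tau_2}b\bigr)=0 .
\]
The vector in parentheses is a solution of degree at most $d_s+2$. Setting $\lambda=0$ shows that $(\partial_{\tau_0}b)(0)\in F(p,q,0)$. Hence $F(p,q,0)$ is locally constant on $\{q:(p,q)\in\Sigma^\circ\}$.

This set is connected, since it is Zariski open in the irreducible quadric $\det\bigl(z(q)|_{\ker z(p)}\bigr)=0$. So $F(p,q,0)=F(p)$ is a function of $p$ alone.

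\smallskip
\emph{Step 3: the degree of $F$.} The function $F$ has a constructible graph, so it agrees with a rational map from $W$ to the Grassmannian on a dense Zariski open set $W^\circ$. It is invariant under scaling, and $y(p)F(p)=0$. Write its Pl\"ucker vector $\pi(p)$ with coprime homogeneous coordinates of degree $\Delta'$. Their common zero set $Y\subset W$ has codimension at least two.

The set $\{(p,q)\in\Sigma:p\in Y\}$ has dimension at most $2w-3$. Indeed, the part where $z(p)$ has rank two has dimension at most $(w-2)+(w-1)$. The rest has dimension at most $(w-3)+w$, because the $2\times4$ matrices of rank at most one have codimension three.

Consequently, the pairs in $\Sigma$ with $p+\lambda q\in Y$ for some $\lambda$, or with $q\in Y$, form a set of dimension at most $2w-2$. Since $\dim\Sigma=2w-1$, a generic pair in $\Sigma$ avoids this set. For such a pair, $\pi(p+\lambda q)$ has no zeros and has degree $\Delta'$. It is proportional to $b_1(\lambda)\wedge\dots\wedge b_s(\lambda)$, which has no zeros and has degree $\Delta$. Thus $\Delta'=\Delta$.

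Finally, let $p\in W^\circ$ and let $q\in W$ be arbitrary. Then $\pi(p+\lambda q)$ is a Pl\"ucker vector, of degree at most $\Delta$, of an $s$-dimensional space of solutions over $\C(\lambda)$. By Proposition \ref{prop:forney}, the pencil $y(p+\lambda q)$ has $s$ independent solutions of total degree at most $\Delta\le s(s-1)$. So it is exceptional. By Lemma \ref{lem:exc}(a), this extends to all $p\in W$.
\end{proof}

\begin{corollary}\label{cor:finite}
Let $n\in\{1,2\}$, and let $z\in V^{n\times(n+2)}$ have linearly independent entries. For $a\in\C^{n+2}$ with last coordinate $1$, let $V/\langle za\rangle$ be the quotient of $V$ by the span of the entries of $za$. For each size $N\times M$ there is a finite set $\cF$ of such vectors $a$ with the following property: $y\in V^{N\times M}$ is exceptional whenever its images over $V/\langle za\rangle$, $a\in\cF$, are all exceptional.
\end{corollary}

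\begin{proof}
Suppose first that the images are exceptional for every $a$. Then $y(p+\lambda q)$ is exceptional whenever $z(p)a=z(q)a=0$ for some such $a$. These pairs are dense in $W^2$ if $n=1$, and dense in $\Sigma$ if $n=2$. So $y$ is exceptional by Lemma \ref{lem:exc}(a) and Proposition \ref{prop:GM}. Each $a$ imposes algebraic conditions on $y$, and by Hilbert's basis theorem finitely many of them imply the rest.
\end{proof}

\subsection{Proof of Theorem \ref{thm:example}}

\emph{Step 1: the spaces.} We construct finite sets $\Omega_k$, spaces $V_\omega$ of finite dimension at least two for $\omega\in\Omega_k$, and inner products on
\[
E_k=\bigoplus_{\omega\in\Omega_k}V_\omega .
\]
The summands $V_\omega$ need not be orthogonal. The algebra $\cA_k$ of all functions on $\Omega_k$ acts on $E_k$ by multiplying the components. Let $\cZ_k^N$ be the closed set of matrices in $E_k^{N\times M_N}$ all of whose components are exceptional. Matrices carry the $\ell^2$ norm of their entries. We shall have isometric inclusions $E_k\subset E_{k+1}$, and we shall choose $y^N\in E_N^{N\times M_N}$ and $\rho_N>0$ such that
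\begin{equation}\label{eq:far}
\|y-y^N\|>\rho_N\qquad\text{for all } y\in\cZ_k^N \text{ and all } k\ge N.
\end{equation}

Let $\Omega_1$ be a point and let $E_1=\C^2$. Suppose that $E_k$ has been constructed, and that \eqref{eq:far} holds at level $k$ for $N<k$. By Lemma \ref{lem:exc}(d), we can choose $y^k$ and $\rho_k$ so that it also holds for $N=k$.

Pick $n\in\{1,2\}$ and $z^k\in E_k^{n\times(n+2)}$. These choices follow a diagonal enumeration, arranged so that, for every $l$, each member of a countable dense subset of $E_l^{1\times3}$ or $E_l^{2\times4}$ is picked infinitely often.

For $\omega\in\Omega_k$, let $U_\omega$ be a new vector space whose basis is the set of entries of an $n\times(n+2)$ matrix $u_\omega$. The matrix $z^k_\omega+u_\omega$ over $V_\omega\oplus U_\omega$ has independent entries. Choose a finite set $\cF_\omega$, with at least two elements, that satisfies Corollary \ref{cor:finite} for this matrix and for all the sizes $N\times M_N$ with $N\le k$. Put
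\[
\Omega_{k+1}=\{(\omega,a):\omega\in\Omega_k,\ a\in\cF_\omega\},\qquad
V_{(\omega,a)}=(V_\omega\oplus U_\omega)\big/\bigl\langle(z^k_\omega+u_\omega)a\bigr\rangle .
\]
These quotients have dimension $\dim V_\omega+n(n+1)$. For distinct $a$, the subspaces that we divide by meet only at $0$. So $V_\omega\oplus U_\omega$ embeds in $\bigoplus_aV_{(\omega,a)}$ through the quotient maps. Let $G_\omega$ be a complement of its image. Then
\[
E_{k+1}=E_k\oplus U\oplus G,\qquad U=\bigoplus_\omega U_\omega,\quad G=\bigoplus_\omega G_\omega .
\]
We declare $E_k$ and all the spaces $U_\omega$ and $G_\omega$ to be mutually orthogonal. On $U$ we choose a norm so small that $u^k=\sum_\omega u_\omega$ satisfies $\|u^k\|\le2^{-k}$.

To choose the norm on $G$, fix $N\le k$. Let $K_N$ be the closed ball in $(E_k\oplus U)^{N\times M_N}$ with center $y^N$ and radius $\rho_N$. It does not meet $\cZ_{k+1}^N$. Indeed, if $y$ were in both sets, then each $y_\omega$ would be exceptional over $V_\omega\oplus U_\omega$, by the choice of $\cF_\omega$. By Lemma \ref{lem:exc}(b), the orthogonal projection of $y$ onto $E_k^{N\times M_N}$ would belong to $\cZ_k^N$, contradicting \eqref{eq:far}.

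Since $K_N$ is compact, there is a neighborhood $O_N$ of $0$ in $G^{N\times M_N}$ such that $K_N+O_N$ misses $\cZ^N_{k+1}$. Neither $K_N$ nor $\cZ^N_{k+1}$ depends on the norm of $G$. Choose that norm so large that, for each $N\le k$, the closed ball of radius $\rho_N$ in $G^{N\times M_N}$ lies in $O_N$. Then \eqref{eq:far} holds at level $k+1$ for $N\le k$, and the induction is complete.

Let $\HH$ be the completion of $E=\bigcup_kE_k$. The maps $(\omega,a)\mapsto\omega$ give inclusions $\cA_k\subset\cA_{k+1}$ that are compatible with the actions. Put $\cA=\bigcup_k\cA_k$. A function $f\in\cA_k$ preserves $E_k$. On each of the orthogonal summands $U_\omega$ and $G_\omega$ added later, it acts as multiplication by one of its values. So $f$ is a bounded operator on $\HH$. If $f$ is real valued, then $f-f^*$ has finite rank.

\smallskip
\emph{Step 2: the operator.} We choose real valued injective functions $T_k\in\cA_k$ and numbers $\delta_k>0$ inductively, starting with $T_1=0$. Each of the finitely many idempotents $e\in\cA_k$ has the form $p_e(T_k)$ with $p_e\in\PP$. Choose $\delta_k$, with $\delta_k\le\delta_{k-1}/2$ when $k>1$, so that
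\[
\|S-T_k\|\le\delta_k\quad\Longrightarrow\quad\|p_e(S)-e\|\le1/k\ \text{ for all these } e .
\]
Then choose $T_{k+1}$ so that $f=T_{k+1}-T_k$ has norm at most $\delta_k/2$, and $f-f^*$ has trace norm at most $2^{-k}$. This is possible because injective functions are dense among the real functions on $\Omega_{k+1}$.

The limit $T=\lim T_k$ satisfies $\|T-T_k\|\le\delta_k$ for all $k$, and $T-T^*$ is of trace class. Every idempotent of $\cA$ is a norm limit of polynomials in $T$. Hence $\cA$ and the polynomials in $T$ have the same norm closure. In particular, a matrix $x\in\HH^{N\times m}$ is generating for $T$ if and only if $x\cA^m$ is dense in $\HH^N$.

\smallskip
\emph{Step 3: the upper bound.} Let $a^k\in\cA_{k+1}^{n+2}$ be the function $(\omega,a)\mapsto a$. Its last coordinate is $1$, and $(z^k+u^k)a^k=0$ by construction. The matrices $z^k+u^k$ are dense in $\HH^{1\times3}$ and in $\HH^{2\times4}$.

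Approximate the other coordinates of $a^k$ by polynomials in $T$, and adjust the last column accordingly. This proves $\DD(1,2)$ and $\DD(2,3)$. So $\mu_1\le2$ and $\mu_2\le3$, and Theorem \ref{thm:two} with $n=2$ gives $\mu_N\le N+\sqrt{6N}+1$.

\smallskip
\emph{Step 4: the lower bound.} Suppose that $\mu_N\le m:=M_N-1$, and let $x\in\HH^{N\times m}$ be generating. The matrices $xB$ with $B\in\cA^{m\times m}$ are dense in $\HH^{N\times m}$. Each such $B$ takes finitely many values, so $B+\varepsilon I$ is invertible over $\cA$ for small $\varepsilon\ne0$. Thus generating matrices are dense in $\HH^{N\times m}$.

It follows that there are $x'\in\HH^{N\times m}$ and $b\in\cA^m$ such that $y=(x',-x'b)$ satisfies $\|y-y^N\|<\rho_N$. Keeping $b$ fixed, we may perturb $x'$ so that its entries lie in $E$. Take $k\ge N$ so large that the entries of $y$ lie in $E_k$ and those of $b$ lie in $\cA_k$. Each component $y_\omega$ then annihilates the nonzero vector $(b(\omega),1)$. By Lemma \ref{lem:exc}(c) we have $y\in\cZ_k^N$, which contradicts \eqref{eq:far}.

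Therefore $\mu_N\ge N+h_N>N+\sqrt N-\frac12$. In particular $\mu_1=2$ and $\mu_2=3$. \qed

\section{Concluding remarks}

The slopes of multiplicity sequences are exactly the nonnegative integers, and for operators of multiplicity two the largest deviation from the linear term has order $\sqrt n$. Two problems remain open.

First, we do not know the optimal error term when $\mu(T)\ge3$. The exponent $\delta$ in Theorem \ref{thm:slope} depends on $T$, and Theorem \ref{thm:example} shows only that a universal exponent could not exceed $1/2$. The argument of Section \ref{sec:two} does not extend directly, because matrices in three or more generators have no analogue of the Kronecker form.

Second, our results describe the growth of multiplicity sequences, and do not characterize them term by term. Theorems \ref{thm:slope} and \ref{thm:example} show that such a characterization must force an integer slope while allowing sequences that never become affine.

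\end{document}
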